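\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\db}{\bar\partial}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\N}{\mathscr{N}}
\newcommand{\R}{\mathscr{R}}
\newcommand{\Ok}{\mathscr{O}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\PM}{\mathcal{PM}}
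\newcommand{\one}{\mathbf{1}}
\newcommand{\Hom}{\mathscr{H}\!om}
\newcommand{\Ext}{\mathscr{E}\!xt}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tot}{Tot}

\title{A multiplicative Dolbeault complex on an arbitrary analytic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
To every analytic space $X$, possibly non-reduced and not of pure dimension, we attach a sheaf of differential graded algebras $\A_X^{0,*}$. It is a fine and flat resolution of $\Ok_X$ of length $\dim X$, and it consists of smooth forms wherever $X_{red}$ is smooth. It gives Dolbeault resolutions of all coherent sheaves, and Serre duality for these is realized by integration against pseudomeromorphic currents. A larger version admits pullbacks under all holomorphic maps. An example shows that no functorial resolution containing the smooth forms can reduce to them on manifolds.
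\end{abstract}

\maketitle

\section{Introduction}

On a complex manifold the Dolbeault complex $\E^{0,*}$ is more than a fine resolution of $\Ok$. It is an algebra, it can be pulled back, and it is flat by a theorem of Malgrange \cite{Ma}, so that it resolves every coherent sheaf. Multiplying by currents and integrating gives Serre duality \cite{Se}. On a singular space the smooth forms are no longer a resolution, and one may ask how much of this structure can be recovered.

If $X$ is embedded in a manifold $D$, then $\Ok_X\otimes\E_D^{0,*}$ is a resolution, but it depends on the embedding. Ancona and Gaveau \cite{AG} used desingularization to treat spaces with smooth singular locus. Baran \cite{Ba} constructed flat soft resolutions on all analytic spaces by a \v{C}ech procedure. They depend on an atlas of local embeddings and are unique in the derived category, and pullbacks of the complexes are defined for compatible atlases. For reduced $X$ he also has a variant that agrees with the smooth forms on $X_{reg}$.

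Intrinsic resolutions by currents were obtained from Koppelman formulas in \cite{AS,SK} for reduced spaces of pure dimension, with Serre duality in \cite{RSW,SK}. The non-reduced case is due to Andersson and L\"ark\"ang \cite{AL}, see also \cite{AL2}, and for $(p,q)$-forms to Andersson, L\"ark\"ang, Lennartsson, and Samuelsson Kalm \cite{ALLS}. The last paper is our starting point, and we first recall its results.

Throughout, $X$ is a second countable analytic space, $Z=X_{red}$, and $X\subset D\subset\C^N$ is a local embedding with ideal $\J$. We let $\Omega_X^p$ be the K\"ahler $p$-forms modulo the sections with nowhere dense support. Suppose that $X$ has pure dimension $n$. Then \cite{ALLS} introduces the sheaf $\W_X^{n-p,*}$ of pseudomeromorphic currents with the standard extension property, the sheaf $\omega_X^{n-p}$ of $\db$-closed currents in $\W_X^{n-p,0}$, and
\[
\V_X^{p,*}=\Hom_{\Ok_X}(\omega_X^{n-p},\W_X^{n,*}).
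\]
The sheaf $\E_X^{p,*}$ of smooth forms is the image of $\E_D^{p,*}$ in $\V_X^{p,*}$. Theorem A of \cite{ALLS} gives, for each $p$, a fine resolution of $\Omega_X^p$ inside $\V_X^{p,*}$. It agrees with $\E_X^{p,*}$ where $Z$ is smooth and certain Cohen--Macaulay conditions hold. Theorem B of that paper gives dual subsheaves of $\W_X^{n-p,*}$. As far as we know, it is not known whether these resolutions are closed under products.

We use a different construction, which needs no hypothesis on $X$, treats all sheaves at once, and produces an algebra.

\smallskip
\noindent\textbf{Theorem A.} \emph{To every analytic space $X$ there is canonically attached a sheaf $\A_X^{0,*}$ of graded commutative $\Ok_X$-algebras, with an $\Ok_X$-linear derivation $\db$, such that the following holds.}
\begin{itemize}
\item[(i)] \emph{Each $\A_X^{0,q}$ is fine and $\Ok_X$-flat, and $\A_X^{0,q}=0$ for $q>\dim X$.}
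\item[(ii)] \emph{For every $\Ok_X$-module $\F$, the complex $\A^{0,*}(\F):=\F\otimes_{\Ok_X}\A_X^{0,*}$ is a fine resolution of $\F$.}
\item[(iii)] \emph{On $Z_{reg}$ we have $\A_X^{0,*}=\E_D^{0,*}/(\J,\bar\J_Z,d\bar\J_Z)$.}
\item[(iv)] \emph{The sheaves $\A_X^{p,q}:=\A^{0,q}(\Omega_X^p)$ form a bigraded algebra with anticommuting differentials $\partial$ and $\db$. The same is true with the K\"ahler forms in place of $\Omega_X^p$.}
\item[(v)] \emph{If $X$ has pure dimension, then $\E_X^{p,q}\subset\A_X^{p,q}\subset\V_X^{p,q}$, and the first inclusion is an equality on all of $Z_{reg}$.}
\end{itemize}

\smallskip
For a coherent sheaf $\F$ on $X$ put
\begin{equation}\label{Pdef}
\PP_q(\F)=\Hom_{\Ok_D}(\F,\PM_D^{N,N-q}),
\end{equation}
where $\PM$ denotes pseudomeromorphic currents. We will see that the complex $(\PP_*(\F),\db)$ is independent of the embedding.

\smallskip
\noindent\textbf{Theorem B.} \emph{Let $\F$ be a coherent sheaf on an analytic space $X$.}
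\begin{itemize}
\item[(i)] \emph{$\PP_*(\F)$ is a complex of fine sheaves whose $q$th homology sheaf is $\Ext^{N-q}_{\Ok_D}(\F,\Omega_D^N)$.}
\item[(ii)] \emph{There are products $\A^{0,q}(\F)\times\PP_r(\F)\to\PP_{r-q}(\Ok_X)$ satisfying the Leibniz rule.}
\item[(iii)] \emph{The pairing $(\phi,\mu)\mapsto\int_X\phi\wedge\mu$ maps $H_q(\Gamma_c(X,\PP_*(\F)))$ onto the topological dual of $H^q(X,\F)$. This map is bijective if and only if $H^{q+1}(X,\F)$ is Hausdorff, in particular if $X$ is compact.}
\item[(iv)] \emph{If $X$ has pure dimension $n$ and $\F=\Omega_X^p$, then (i)--(iii) hold with $\PP_q(\F)$ replaced by
\[
\B_X^{n-p,n-q}:=\{\mu\in\W_X^{n-p,n-q};\ \db\mu\in\W_X^{n-p,n-q+1}\},
\]
and the products lie in $\W_X^{n,*}$. The complex $\B_X^{n-p,*}$ resolves $\omega_X^{n-p}$ if and only if $\Omega_X^p$ is Cohen--Macaulay.}
\end{itemize}

\smallskip
Abstract duality on general analytic spaces is due to Ramis and Ruget \cite{RR}. The point of Theorem B is its realization by products of forms and currents.

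It remains to consider pullbacks. Ideally one would like a resolution that is functorial and is the usual one on manifolds. We show that either property can be achieved, but not both.

\smallskip
\noindent\textbf{Theorem C.} (i) \emph{There are differential graded algebras $\widetilde\A_X^{0,*}$, with maps $\A_X^{0,*}\to\widetilde\A_X^{0,*}$, for which Theorem A (i), (ii), (iv), the inclusions in (v), and Theorem B hold. Their sections are smooth outside nowhere dense analytic sets. Every holomorphic map $f\colon X_1\to X$ induces, functorially, a homomorphism $f^*$ of these algebras, and $f_*(f^*\phi\wedge\mu)=\phi\wedge f_*\mu$ for all $\mu$ in $\PP_*(\Ok_{X_1})$ with compact support.}

(ii) \emph{Suppose that to each reduced space $X$ is assigned a complex $\mathscr{C}_X^*$ containing $\E_X^{0,*}$ as a subcomplex, with equality when $X$ is smooth. Suppose also that the pullback of smooth forms extends functorially to these complexes. Then there is a surface $X\subset\C^3$ such that $\mathscr{C}_X^*$ is not exact in degree $2$.}

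\smallskip
The idea of the construction can be seen in one variable. Forms like $\bar w/w^k$ and $d\bar w/w^k$ have poles but no residues. They act on pseudomeromorphic currents, and they can be ``restricted'' to $w=0$ by declaring the result to be zero. Once they are admitted, $\bar w$ and $d\bar w$ belong to the ideal generated by $w$. Tensoring with $\Ok_X$ then removes the antiholomorphic normal directions, and with them the dependence on the embedding.

In general we use such forms on modifications. Apart from the poles, they are conjugates of the logarithmic forms that vanish on a normal crossings divisor, cf.\ \cite{Ki}. Exactness is proved by the classical comparison of flat forms and formal power series, in the spirit of \cite{Ma}. The residue calculus is that of Andersson and Wulcan, and our Koppelman formula is a variant of those in \cite{AS,RSW,ALLS}. Unlike those papers, we do not obtain integral formulas that solve $\db$ in $\A_X$, and we do not claim that our sheaves contain theirs.

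The forms are introduced on manifolds in Section~\ref{forms}, and flatness and exactness are proved in Section~\ref{flat}. Sections~\ref{dual} and~\ref{kopp} show that a form is determined by its action on currents. Theorem A and the pullbacks in Theorem C are obtained in Section~\ref{sheaves}, and Theorem B in Section~\ref{serre}. Section~\ref{example} contains the example proving Theorem C (ii).

\section{Preliminaries}

In Sections 2--\ref{kopp}, $M$ is a complex manifold of dimension $N$. We work with germs at a point $x$ and shrink neighborhoods without comment.

\subsection{Pseudomeromorphic currents}
We use the following facts. The first four are in \cite[Sections 2--4]{AW3}.

\begin{itemize}
\item[(P1)] $\PM$ is closed under $\db$, multiplication by smooth forms, contraction with holomorphic vector fields, and tensor products. It is closed under direct images by holomorphic maps of manifolds that are proper on the support. If $\pi$ is a modification, then $\pi_*$ is surjective.
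\item[(P2)] If a holomorphic function $h$ vanishes on the support of $\mu\in\PM$, then $\bar h\mu=0$ and $d\bar h\wedge\mu=0$.
\item[(P3)] Let $V$ be the zero set of a holomorphic tuple $h$, and let $\chi_\epsilon=\chi(|h|^2/\epsilon)$, where $\chi=0$ near $0$ and $\chi=1$ near $\infty$. Then $\one_{M\setminus V}\mu=\lim\chi_\epsilon\mu$ exists in $\PM$, and $\one_V\mu=\mu-\one_{M\setminus V}\mu$ has support in $V$. We have $\one_V\one_W=\one_{V\cap W}$, $\one_VF_*=F_*\one_{F^{-1}V}$, and $\one_{V\times W}(\mu\otimes\nu)=\one_V\mu\otimes\one_W\nu$.
\item[(P4)] Let $a$ be almost semi-meromorphic, that is, the direct image under a modification of a smooth form divided by a holomorphic section of a line bundle. If $V$ is the smallest analytic set outside which $a$ is smooth, then $a\wedge\mu:=\lim\chi_\epsilon a\wedge\mu$ exists in $\PM$, and $\one_W(a\wedge\mu)=a\wedge\one_W\mu$ for all $W$.
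\item[(P5)] Let $\W_M$ consist of the $\mu\in\PM_M$ with $\one_V\mu=0$ for all nowhere dense analytic germs $V$. Then $\PM_M=\W_M+\db\W_M$, \cite[Proposition 2.2]{AL}.
\item[(P6)] $\PM_M^{N,*}$ is a fine resolution of $\Omega_M^N$, and its stalks are injective $\Ok_x$-modules, \cite[Section 5]{AW4}.
\end{itemize}

\subsection{Models}
Let $S\subset M$ be a nowhere dense analytic set. An \emph{$S$-model} is a finite composition $\pi\colon M'\to M$ of blow-ups of coherent ideals with zero sets over $S$, such that $M'$ is smooth and $E=\pi^{-1}S$ is a normal crossings divisor. By Hironaka's theorem, see \cite{BM}, any such composition of blow-ups can be continued to an $S$-model. In particular, finitely many ideals with zero sets in $S$ become invertible on some $S$-model.

If $T\supset S$ and $T\setminus S$ is smooth, we can moreover make the model \emph{adapted to $T$}. This means that the closure $Y$ of $\pi^{-1}(T\setminus S)$ is smooth, and that near each point of $Y$ there are coordinates $(z,w)$ with
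\begin{equation}\label{coord}
Y=\{w=0\},\qquad E=\{t=0\},\qquad t=z_1\cdots z_r\quad(r\ge0).
\end{equation}

A composition of blow-ups over $S$ is locally a single blow-up over $S$, cf.\ \cite{HR}. Indeed, if $\pi$ blows up $\mathfrak a$ and $\mathfrak b$ is an ideal upstairs, then $\mathfrak c=\pi_*(\mathfrak a^k\mathfrak b)$ generates $\mathfrak a^k\mathfrak b$ for large $k$, and the composition is the blow-up of $\mathfrak a\mathfrak c$. So each $S$-model has an \emph{associated ideal} $\mathfrak a$, with zero set $S$, such that every map to $M$ along which $\mathfrak a$ becomes invertible lifts to the model.

\subsection{Smooth forms and coherent sheaves}\label{smooth}
Let $Y=\{w=0\}$. A smooth $(0,*)$-form $\alpha$ is \emph{null along $Y$} if it lies in the ideal generated by the $\bar w_j$ and $d\bar w_j$. Let $\alpha'$ be the sum of the terms of $\alpha$ without any $d\bar w_j$, and put
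\[
\hat\alpha=\sum_\gamma\partial_w^\gamma\alpha'(z,0)\,w^\gamma/\gamma!.
\]
By Borel's theorem, every formal series in $w$ whose coefficients are smooth in a common domain occurs in this way. A form vanishing to infinite order on $Y$ is divisible by $|w|^2$ and hence null. Thus, again by Borel's theorem, $\alpha$ is null if and only if $\hat\alpha=0$. Equivalently, $\alpha$ annihilates all the currents
\[
\db\frac{dw}{w^{\gamma+\one}}=\db\frac{dw_1}{w_1^{\gamma_1+1}}\wedge\db\frac{dw_2}{w_2^{\gamma_2+1}}\wedge\cdots.
\]

The ring of germs of smooth functions is flat over the ring of real-analytic germs \cite[Chapter VI]{Ma}. By base change, $\E/(\bar w)$ is flat over $\C\{z,w,\bar z\}$, and so it is flat over $\Ok=\C\{z,w\}$.

A coherent sheaf $\F$ is \emph{normally flat} along a subvariety $T$ at a point if all $\J_T^d\F/\J_T^{d+1}\F$ are free over $\Ok_T$ there. This holds outside a nowhere dense analytic subset of $T$, by Frisch's theorem on the flat locus \cite{Fr} applied to the normal cone. We also use from \cite{Fr} that the ring of holomorphic germs on a closed polydisc is Noetherian.

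\section{Forms without residues}\label{forms}

Let $E$ be a normal crossings divisor in a manifold, given locally by $t=z_1\cdots z_r=0$. Put $e_j=d\bar z_j/\bar z_j$ for $j\le r$ and $e_j=d\bar z_j$ for $j>r$. Let $\LL_E$ be the sheaf of $(0,*)$-forms outside $E$ that locally can be written
\begin{equation}\label{L}
t^{-k}\,\bar t\sum_I\psi_Ie_I,\qquad \psi_I\text{ smooth}.
\end{equation}
It does not depend on the coordinates and is closed under $\db$. The criterion $\hat\alpha=0$ shows that a smooth function divisible by each of several $\bar z_j$ is divisible by their product. Hence \eqref{L} are precisely the forms $\alpha/t^k$ with $\alpha$ smooth and null along each $\{z_j=0\}$, $j\le r$.

Let $g_1,g_2$ be holomorphic maps from a manifold with a normal crossings divisor $E'$. A function with zeros only in $E'$ is locally a monomial times a unit. Therefore
\begin{equation}\label{pull}
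\begin{aligned}
g_1^{-1}E_1=E'\quad&\Longrightarrow\quad g_1^*\LL_{E_1}\subset\LL_{E'},\\
g_1^{-1}E_1\cup g_2^{-1}E_2=E'\quad&\Longrightarrow\quad g_1^*\LL_{E_1}\wedge g_2^*\LL_{E_2}\subset\LL_{E'}.
\end{aligned}
\end{equation}

\begin{definition}
For an analytic set $S\subset M$, let $\N_S$ be the sheaf of smooth $(0,*)$-forms $\phi$ on $M\setminus S$ such that, locally on $M$, $\pi^*\phi\in\LL_E$ for some $S$-model $\pi$. In particular $\N_\emptyset=\E_M^{0,*}$. We put $\N_M=0$. Identifying forms that agree generically, we let $\R_M=\sum_S\N_S$, the sum being taken in each stalk over all analytic germs $S$.
\end{definition}

By \eqref{pull}, the stalk of $\N_S$ is the directed union of the stalks of the sheaves $\pi_*\LL_E$. We say that $\mathfrak a$ is \emph{associated with} $\phi\in\N_S$ if it is associated with a model on which $\phi$ lies in $\LL_E$.

\begin{lemma}\label{basic}
\emph{(a)} $\N_S$ is closed under $\db$ and under holomorphic differentiation of the coefficients, and $\N_S\wedge\N_T\subset\N_{S\cup T}$.

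\emph{(b)} If $F\colon M_1\to M$ is a germ of a holomorphic map with image not contained in $S$, then $F^*\N_S\subset\N_{F^{-1}S}$.

\emph{(c)} If the ideal $\mathcal I$ has its zero set in $S$, then $\mathcal I\N_S=\N_S$.

\emph{(d)} $\N_S\subset\N_{S\cap T}+\N_{S\cup T}$ for all $T$.
\end{lemma}

\begin{proof}
A holomorphic vector field lifts to a model as a meromorphic field with poles in $E$, and its Lie derivative annihilates $\bar t$ and the $e_j$. The rest of (a), and (b), follow from \eqref{pull} on a model where the associated ideals are invertible. For (c), a power of $t$ lies locally in the pullback of $\mathcal I$, and we use a partition of unity on the model.

For (d) we may assume that $S$ and $T$ are nowhere dense. Let $\mathfrak a$ be associated with $\phi\in\N_S$, and take an $(S\cap T)$-model on which $\mathfrak a+\J_T$ is invertible. This model is covered by the open set $W_1$ where $\mathfrak a$ generates $\mathfrak a+\J_T$ and the open set $W_2$ where $\J_T$ does. Let $\rho_1+\rho_2=1$ be a subordinate partition of unity. On $W_1$ the ideal $\mathfrak a$ is invertible and its zero set is the preimage of $S\cap T$, so $\rho_1\phi\in\N_{S\cap T}$. Over $W_2$ the preimages of $S$ and $S\cup T$ agree. Passing to a higher $(S\cup T)$-model on which $\mathfrak a$ is invertible, we get $\rho_2\phi\in\N_{S\cup T}$.
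\end{proof}

Thus $\R_M$ is a differential graded algebra. A form $\phi\in\N_S$ defines an almost semi-meromorphic current by principal values. For $\mu\in\PM_M$ we put
\[
\phi\wedge_S\mu=\phi\wedge\one_{M\setminus S}\mu=\lim\chi_\epsilon\phi\wedge\mu,
\]
where $\chi_\epsilon$ is as in (P3) with $V=S$.

\begin{proposition}\label{action}
The products $\wedge_S$ combine to a well-defined $\R_M$-module structure on $\PM_M$. It commutes with all $\one_V$, and
\begin{equation}\label{leib}
\db(\phi\wedge\mu)=\db\phi\wedge\mu+(-1)^{\deg\phi}\phi\wedge\db\mu.
\end{equation}
Moreover, $\N_S$ annihilates all currents in $\PM_M$ with support in $S$.
\end{proposition}

\begin{proof}
We first prove \eqref{leib} for $\wedge_S$. By (P1) we can write $\mu$ as a direct image from a model. So we may assume that $S=E$ and $\phi=\alpha/t^k$, with $\alpha$ null along each component of $E$. Then $\phi\wedge_E\mu=\alpha\wedge\tau$, where $\tau=t^{-k}\one_{M\setminus E}\mu$. The two sides of \eqref{leib} agree outside $E$, and their difference is $\pm\alpha\wedge\one_E\db\tau$. By (P3), $\one_E\db\tau$ is a sum of pseudomeromorphic currents, each supported on one component of $E$. By (P2), $\alpha$ annihilates all of them.

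Now let $\phi_k\in\N_{S_k}$ and suppose that $\sum\phi_k=0$. If $\mu\in\W_M$, then $\sum\phi_k\wedge_{S_k}\mu$ lies in $\W_M$ and has support in a nowhere dense analytic set, so it vanishes. The same is true with $\db\phi_k$ in place of $\phi_k$. By \eqref{leib} and (P5), the sum vanishes for every $\mu\in\PM_M$. Hence the product is well defined.

Finally, $\phi\wedge_S(\psi\wedge_T\mu)=(\phi\wedge\psi)\wedge_{S\cup T}\mu$, since both sides agree outside $S\cup T$ and are annihilated by $\one_{S\cup T}$. The remaining statements follow from (P3) and (P4).
\end{proof}

\begin{proposition}\label{pullback}
Let $F\colon M_1\to M$ be holomorphic. For $\phi\in\N_S$ let $F^*\phi$ be zero where $F$ maps locally into $S$, and the usual pullback elsewhere. This defines a homomorphism of differential graded algebras $F^*\colon F^{-1}\R_M\to\R_{M_1}$, functorial in $F$. If $\mu\in\PM_{M_1}$ has compact support, then
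\begin{equation}\label{proj}
F_*(F^*\phi\wedge\mu)=\phi\wedge F_*\mu.
\end{equation}
\end{proposition}

\begin{proof}
For $\phi\in\N_S$, \eqref{proj} is the limit of the same formula for the smooth forms $\chi_\epsilon\phi$. If $\sum\phi_k=0$, then \eqref{proj} and Proposition~\ref{action} give $\int\sum F^*\phi_k\wedge\xi=0$ for all test forms $\xi$ with small support. Hence $\sum F^*\phi_k=0$, and $F^*$ is well defined. The other properties can be checked on the individual $\N_S$, where they are clear.
\end{proof}

A \emph{stratification} $\Sigma$ of an analytic set $Z$ is a chain $Z=S_0\supset S_1\supset\cdots$ of analytic sets, locally ending with $\emptyset$, such that each $S_j\setminus S_{j+1}$ is smooth. The components of these differences are the \emph{strata}. Any chain can be refined to a stratification: between $T\supset S$ insert $S\cup T_{sing}$, $S\cup(T_{sing})_{sing}$, and so on. In the same way we can make a given coherent sheaf normally flat along all strata.

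If $Z\subset M$, an \emph{extension} of $\Sigma$ is a stratification of $M$ obtained by placing larger sets in front of $\Sigma$. An analytic germ $A\subset M$ is \emph{admissible} if it meets each stratum of $\Sigma$ in a relatively open set. We put
\[
\R_M(\Sigma)=\sum_{A\text{ admissible}}\N_A.
\]
This is a differential subalgebra of $\R_M$, and it grows when $\Sigma$ is refined.

\begin{lemma}\label{chains}
The following holds for stalks.

\emph{(a)} If $Z=M$, then $\R_M(\Sigma)=\sum_j\N_{S_j}$.

\emph{(b)} In general, each element of $\R_M(\Sigma)$ lies in $\R_M(\Sigma')$ for some extension $\Sigma'$, which can be chosen to refine any given extension. Thus $\R_M(\Sigma)$ is the directed union of these $\R_M(\Sigma')$.

\emph{(c)} Each element of $\R_M$ lies in $\R_M(\Sigma)$ for some stratification $\Sigma$ of $Z$, which can be chosen to refine any given one.
\end{lemma}

\begin{proof}
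Let $M=T_0\supset\cdots\supset T_m=\emptyset$ be a chain, and put $A_j=(A\cap T_j)\cup T_{j+1}$. By Lemma~\ref{basic}~(d), $\N_{A\cap T_j}\subset\N_{A\cap T_{j+1}}+\N_{A_j}$. Hence
\[
\N_A\subset\N_\emptyset+\sum_j\N_{A_j}.
\]
The sets $A_j$ can be inserted in the chain, and this proves (c).

Suppose that the chain is an extension of $\Sigma$, that $A$ is admissible, and that $T_j\subset Z$. Then $A'=T_{j+1}\cup\overline{T_j\setminus A}$ is analytic, $A_j\cap A'=T_{j+1}$, and $A_j\cup A'=T_j$. So $\N_{A_j}\subset\N_{T_j}+\N_{T_{j+1}}$, and only the $A_j$ that contain $Z$ need to be inserted. This proves (a) and (b).
\end{proof}

\section{Flatness and exactness}\label{flat}

Let $\Sigma$ be a stratification $M=S_0\supset\cdots\supset S_m=\emptyset$ at $x$, without repetitions. We filter $\R_M(\Sigma)$ by the subcomplexes $F_j=\sum_{i\le j}\N_{S_i}$. Fix $j$ and write $T=S_j$ and $S=S_{j+1}$. On an $S$-model $\pi\colon M'\to M$ adapted to $T$, let
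\[
\K=\bar\J_Y\LL_E+d\bar\J_Y\wedge\LL_E.
\]
In the coordinates \eqref{coord}, $\K$ consists of the forms $\alpha/t^k$ with $\alpha$ null along $Y$ and along each component of $E$.

\begin{lemma}\label{null}
If $\pi^*\phi\in\LL_E$, then the following are equivalent: \emph{(1)} $\phi\in F_j$; \emph{(2)} $\phi$ is null along $T\setminus S$; \emph{(3)} $\pi^*\phi\in\K$.
\end{lemma}

\begin{proof}
Assume (1). By Proposition~\ref{action}, $\phi$ annihilates all pseudomeromorphic currents supported in $T$. Near $T\setminus S$ the form $\phi$ is smooth, so (2) follows from Section~\ref{smooth}.

Assume (2), and write $\pi^*\phi$ as in \eqref{L}. If $e_I$ contains no $d\bar w_i$, then $\hat\psi_I=0$ outside $E$, and hence everywhere by continuity. This gives (3).

Assume (3). If $T=M$, then $\phi=0$. Otherwise let $\sigma$ be the blow-up of $Y$, so that $\pi\sigma$ is a $T$-model. The forms $\sigma^*\bar w_i$ and $\sigma^*d\bar w_i$ lie in $\LL_{\sigma^{-1}Y}$. By \eqref{pull}, $\phi\in\N_T\subset F_j$.
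\end{proof}

The functor $\pi_*$ is exact on modules over the smooth functions. Hence, as stalks at $x$,
\begin{equation}\label{graded}
F_{j+1}/F_j=\varinjlim_\pi\ \pi_*(\LL_E/\K),
\end{equation}
where $\pi$ runs through the adapted models. At a point of $Y$ the stalk of $\LL_E/\K$ is a free module over $(\E/(\bar w))[1/t]$. A basis is given by the $\bar te_I$ that contain no $d\bar w_i$. In particular, \eqref{graded} vanishes in degrees larger than $\dim T$.

Let $\E^\infty_A$ be the complex of smooth $(0,*)$-forms that vanish to infinite order on $A$.

\begin{lemma}\label{poincare}
The inclusions $\E^\infty_E\subset\LL_E$ and $\E^\infty_{E\cup Y}\subset\K$ are quasi-isomorphisms.
\end{lemma}

\begin{proof}
Let $u^1,\dots,u^s$ be disjoint groups of coordinates. Let $C_i$ be the complex of germs at $0$ of smooth $(0,*)$-forms that vanish to infinite order on $\{u^k=0\}$ for $k\le i$ and are null along $\{u^k=0\}$ for $k>i$. We claim that $C_{i-1}/C_i$ is acyclic.

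Put $u=u^i$. Taylor expansion identifies this quotient with the formal sums
\[
\sum_{|\beta|+|J|>0}u^\alpha\bar u^\beta d\bar u_J\wedge a_{\alpha\beta J}.
\]
Here the $a_{\alpha\beta J}$ are forms in the other variables, defined in a common neighborhood, that satisfy the conditions for $k\ne i$. All such sums occur, because Borel's construction only multiplies the terms by cutoff functions in $u$, and the conditions are preserved under $C^\infty$-limits. Contraction with $\sum\bar u_l\,\partial/\partial\bar u_l$, followed by division by $|\beta|+|J|$, is a contracting homotopy. This proves the claim.

Thus $C_s\subset C_0$ is a quasi-isomorphism. Multiplication by $t^{-k}$ commutes with $\db$ and maps $C_s$ onto itself, provided that $z_1,\dots,z_r$ are among the groups. So $C_s\subset\bigcup_kt^{-k}C_0$ is a quasi-isomorphism too. We apply this to the groups $z_1,\dots,z_r$, and then to $z_1,\dots,z_r,w$. (If $Y$ is open, both sides of the second inclusion are zero.)
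\end{proof}

\begin{theorem}\label{resolution}
For any stratification $\Sigma$ of any analytic set $Z\subset M$, the complex $\R_M(\Sigma)$ is a resolution of $\Ok_M$ by flat $\Ok_M$-modules. The same is true of $\R_M$.
\end{theorem}

\begin{proof}
By Lemma~\ref{chains} we may assume that $Z=M$.

Let $P_\bullet$ be an exact sequence of three free sheaves of finite rank near $x$. Its pullback to a model has coherent homology supported on $E$, so it becomes exact when $t$ is inverted. By Section~\ref{smooth} it remains exact after tensoring with $\LL_E/\K$, and then also after applying $\pi_*$. Hence $\pi_*(\LL_E/\K)$ is flat. By \eqref{graded} each $F_{j+1}/F_j$ is flat, and therefore so is $\R_M(\Sigma)$.

For exactness, note that if $A\supset S$, then
\[
\pi_*\E^\infty_{\pi^{-1}A}=\E^\infty_A.
\]
Indeed, each derivative of $\pi^{-1}$ is locally bounded by a negative power of $|t|$, while a form in $\E^\infty_E$ is, with all its derivatives, $O(|t|^k)$ for every $k$. Moreover, by the Nullstellensatz some power of $|t|$ is bounded by a constant times the distance to $S$.

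Lemma~\ref{poincare} concerns bounded complexes of fine sheaves, so it remains valid after applying $\pi_*$. It follows that $\E^\infty_S/\E^\infty_T\to\pi_*(\LL_E/\K)$ is a quasi-isomorphism. By \eqref{graded}, so is
\[
\E^\infty_{S_{j+1}}/\E^\infty_{S_j}\to F_{j+1}/F_j
\]
for each $j$. Hence $\E_M^{0,*}\to\R_M(\Sigma)$ is a quasi-isomorphism, and the Dolbeault--Grothendieck lemma completes the proof.
\end{proof}

\section{A duality principle}\label{dual}

Let $\F$ be coherent on $M$, and define $\PP_*(\F)$ as in \eqref{Pdef}. Proposition~\ref{action} gives a product
\begin{equation}\label{product}
(\F\otimes\R_M)\times\PP_*(\F)\to\PM_M^{N,*},\qquad(g\otimes\phi,\mu)\mapsto\phi\wedge\mu(g),
\end{equation}
which satisfies the Leibniz rule. We say that a stratification \emph{suits} $\F$ if for each $j$ one of the following holds:
\begin{itemize}
\item[(a)] $\F$ is normally flat along $S_j\setminus S_{j+1}$;
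\item[(b)] $\supp\F\subset S_j$, and no nonzero local section of $\F$ has nowhere dense support in $S_j$.
\end{itemize}
A \emph{test current} is a $\db$-closed germ of $\PP_*(\F)$, at a point of a stratum of some codimension $\kappa$, that has bidegree $(N,\kappa)$ and is supported on that stratum.

\begin{proposition}\label{faithful}
Let $\Sigma$ be a stratification of $M$ that suits $\F$, and let $\phi$ be a section of $\F\otimes\R_M(\Sigma)$. If $\phi\wedge\mu=0$ for all test currents $\mu$, then $\phi=0$.
\end{proposition}

\begin{proof}
Write $\F=\Ok^\nu/\M$ near $x$, and represent $\phi$ by a $\nu$-tuple. By descending induction it suffices to show that if $\phi\in F_{j+1}^\nu$, then $\phi\in F_j^\nu+\M F_{j+1}$. We use the notation of Section~\ref{flat}.

\emph{Step 1: reduction to a formal problem.}
We have $\phi=\phi_1+\phi_2$, where $\phi_2\in F_j^\nu$ and $\phi_1\in(\pi_*\LL_E)^\nu$ for some adapted model. Since $\phi_2$ annihilates currents supported in $T$, the form $\phi_1$ annihilates all test currents on $T\setminus S$. This property is preserved by a partition of unity on $M'$, and the pieces supported outside $Y$ lie in $\K^\nu$. So we may assume that $\phi_1$ has support in an arbitrarily small coordinate neighborhood \eqref{coord} of a point $y\in Y$. Modulo $\K^\nu$,
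\[
\phi_1=t^{-k}\,\bar t\sum_I\psi_Ie_I,
\]
where no $e_I$ contains a $d\bar w_i$.

Let $\G=\Ok^\nu/\M'$ be the pullback of $\F$ to $M'$. Put $Q_d=\G/(w)^{d+1}\G$, which is a coherent $\Ok_Y$-module via $(z,w)\mapsto z$. Near a point of $Y\setminus E$, each $\Ok_Y$-linear map $\ell\colon Q_d\to\Ok_Y$ defines a test current
\[
\mu_\ell(g)=\sum_{|\gamma|\le d}\ell(w^\gamma g)\,dz\wedge\db\frac{dw}{w^{\gamma+\one}}.
\]
Pushing $\phi_1\wedge\mu_\ell=0$ forward to $Y$, we find that $\psi=\hat\psi_I$ satisfies
\begin{equation}\label{ell}
\ell(\psi)=0\quad\text{on }Y\setminus E,\quad\text{for all }d\text{ and }\ell.
\end{equation}
We claim that there are $m\ge1$ and $g_1,\dots,g_s\in\M'$ near $y$ such that
\begin{equation}\label{claim}
\psi=\sum_ig_ia_i,\qquad a_i(z,t^mw')\in t^{-k'}C^\infty[[w']]\quad\text{for some }k'.
\end{equation}
Here the $a_i$ are formal series in $w$, and $C^\infty$ denotes smooth functions of $z$ in a fixed neighborhood of $y$.

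We will use the following observation. If $Q$ is a torsion-free coherent $\Ok_Y$-module, then a section of $Q\otimes\E_Y$ that vanishes outside $E$ is zero. Indeed, $Q$ embeds locally in a free module, and $\E_Y$ is flat.

\emph{Step 2: the claim in case \emph{(b)}.}
Let $\G_0\subset\G$ consist of the sections supported on $E$, and choose $m$ with $t^m\G_0=0$. Then $\G/\G_0$ is a quotient of some $Q_d$, and it is torsion-free over $\Ok_Y$. By \eqref{ell} and the observation, $\psi$ vanishes in $(\G/\G_0)\otimes\E_Y$. Hence $t^m\psi\in\M'C^\infty[[w]]$, which gives \eqref{claim}.

\emph{Step 3: the claim in case \emph{(a)}.}
Let $\gr$ refer to the $w$-adic filtration, so that $\gr\G=\Ok_Y[w]^\nu/\gr\M'$. The $\Ok_Y$-torsion of $\gr\G$ is supported on $E$. The ring of polynomials in $w$ with coefficients holomorphic on a closed polydisc is Noetherian. So in a neighborhood of $y$ there is one $m\ge1$ such that $t^m$ annihilates this torsion in all degrees. For the same reason there are $g_1,\dots,g_s\in\M'$, of orders $d_i$ in $w$, whose initial forms $g_i^0$ generate $\gr\M'$ there.

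Outside $E$ all $Q_d$ are locally free. So \eqref{ell} says that $\psi$ vanishes in each $Q_d\otimes\E_Y$ outside $E$. Put $\psi^{(0)}=\psi$, and suppose that $\psi^{(d)}\in C^\infty[[w]]^\nu$ has the same property and order at least $d$. Its part of degree $d$ defines a section of $\gr_d\G\otimes\E_Y$ that vanishes outside $E$. By the observation, this section comes from the torsion of $\gr_d\G$, so it is annihilated by $t^m$.

Using a partition of unity we can therefore write $t^m$ times the part of degree $d$ as $\sum a_{i,d}g_i^0$, where $a_{i,d}\in C^\infty[w]$ is homogeneous of degree $d-d_i$. Put
\[
\psi^{(d+1)}=t^m\psi^{(d)}-\sum_ia_{i,d}g_i
\]
and continue. We obtain $\psi=\sum g_ia_i$ with $a_i=\sum_dt^{-m(d+1)}a_{i,d}$. By homogeneity,
\[
a_i(z,t^mw')=t^{-m(d_i+1)}\sum_da_{i,d}(z,w'),
\]
which proves \eqref{claim}.

\emph{Step 4: conclusion.}
The pair $(z,w')$, where $w=t^mw'$, is a coordinate chart on the blow-up of $\J_Y+\J_E^m$, and this blow-up has its center over $S$. Multiply the series $a_i$ by a cutoff function in $z$ that is $1$ on the support of $\psi$. By Borel's theorem, we can then realize the series $t^{k'}a_i(z,t^mw')$ by smooth functions with compact support in the chart.

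Do this for each $I$, and continue the blow-up to an $S$-model. By \eqref{pull} we get a tuple $\beta\in\M\N_S$ such that $\phi_1-\beta$ is null along $T\setminus S$. By Lemma~\ref{null}, $\phi_1-\beta\in F_j^\nu$.
\end{proof}

\section{A Koppelman formula}\label{kopp}

Let $\F$ be a coherent sheaf of pure dimension $n<N$ in a small ball $D\subset\C^N$. Let $\W(\F)$ consist of the $\mu\in\PP_*(\F)$ such that $\one_V\mu=0$ for all analytic germs $V$ with $\dim V<n$. The next result extends (P5). The operators in the proof are those called $\check K$ and $\check P$ in \cite{ALLS}, with trivial weight. What we need is that the formula holds for all pseudomeromorphic currents.

\begin{proposition}\label{koppelman}
$\PP_*(\F)=\W(\F)+\db\W(\F)$.
\end{proposition}

\begin{proof}
Let $(E_\bullet,f_\bullet)$ be a finite free resolution of $\F$. By \cite{AW1} there are pseudomeromorphic currents $U=\sum_{k\ge1}U_k$ and $R=\sum R_k$, where $U_k$ and $R_k$ take values in $\mathrm{Hom}(E_0,E_k)$ and have bidegrees $(0,k-1)$ and $(0,k)$. They satisfy
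\[
(f-\db)U=I_{E_0}-R,\qquad Rf_1=0.
\]
Since $\F$ has pure dimension, $\one_VR=0$ when $\dim V<n$, see \cite{AW2}. As usual, $E_k$ is given the parity of $k$.

On $D_\zeta\times D_z$, let $\delta$ be contraction with $2\pi i\sum(\zeta_j-z_j)\partial/\partial\zeta_j$, and put $\nabla=\delta-\db$. By \cite[Section 5]{AW1} there are Hefer forms $H=\sum H_k$. Here $H_k$ is a holomorphic $k$-form in $d\zeta$ with values in $\mathrm{Hom}(E_k,E_0)$, $H_0=I$, and $\delta H_k=H_{k-1}f_k(\zeta)$ modulo the image of $f_1(z)$. Let
\[
b=\frac{\partial_\zeta|\zeta-z|^2}{2\pi i|\zeta-z|^2},\qquad B=\sum_{k\ge1}b\wedge(\db b)^{k-1}.
\]
The form $B$ is almost semi-meromorphic, and $\nabla B=1$ outside the diagonal $\Delta$. For a pseudomeromorphic current $\tau$ put
\[
\rho(\tau)=\tau-\nabla(B\wedge\tau)-B\wedge\nabla\tau.
\]
This current is pseudomeromorphic with support in $\Delta$, and $\rho\nabla=\nabla\rho$.

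Define the \emph{excess} of a current as its degree in $d\bar\zeta$ minus its degree in $d\zeta$. We claim that $\rho(\tau)=0$ if all components of $\tau$ have negative excess. The components of $B$ have negative excess, and $\nabla$ raises the excess by at most one. So all components of $\rho(\tau)$ have negative excess, and none has degree $N$ in $d\bar\zeta$. On the other hand, by (P2), $\rho(\tau)$ is annihilated by each $d\bar\zeta_j-d\bar z_j$, so it is divisible by their product. A nonzero current with this property has a nonzero component of degree $N$ in $d\bar\zeta$. The claim follows.

After multiplying by a cutoff function we may assume that $\mu\in\PP_*(\F)$ has compact support. We regard it as an $E_0^*$-valued current $\mu(z)$ with $\mu f_1=0$, and we take $U$ and $R$ in the variable $\zeta$. Then
\[
\nabla(\mu HU)=-\db\mu\,HU\pm(\mu-\mu HR),\qquad\nabla(\mu HR)=-\db\mu\,HR.
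\]
Since $H_kU_k$ has excess $-1$, the claim shows that $\rho(\mu HR)=\rho(\mu)$.

Take the components of degree $N$ in $d\zeta$ and push forward by $p(\zeta,z)=\zeta$. The right-hand side becomes $\pm\mu$, by the Bochner--Martinelli--Koppelman formula for currents with compact support. We get
\begin{equation}\label{KP}
\pm\mu=\db K\mu+K\db\mu+P\mu,\qquad K\mu=p_*(B\wedge\mu HR)_N,\quad P\mu=p_*(\mu HR)_N.
\end{equation}
Since $Rf_1=0$, the currents $K\mu$, $K\db\mu$, and $P\mu$ lie in $\PP_*(\F)$. By (P3) and (P4) they lie in $\W(\F)$, because $R$ is annihilated by $\one_V$ when $\dim V<n$.
\end{proof}

\begin{remark}
Let $i\colon Z\to D$ be the embedding of a reduced space of pure dimension. It is asked in \cite[Section 2.2]{AL} whether a current $\tau$ on $Z$ is pseudomeromorphic whenever $i_*\tau$ is. The answer is yes. Proposition~\ref{koppelman} with $\F=\Omega_Z^p$ gives locally $\tau=a+\db b$, where $i_*a$ and $i_*b$ are pseudomeromorphic with the standard extension property. For such currents the statement is known, \cite[Proposition 2.6]{AL}.
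\end{remark}

\section{The sheaves $\A_X^{p,*}$ and $\widetilde\A_X^{p,*}$}\label{sheaves}

Let $\Sigma$ be a stratification of $Z=X_{red}$. Given a local embedding $X\subset D$, put
\[
\A^{0,*}_{X,\Sigma}=\R_D(\Sigma)/\J\R_D(\Sigma),\qquad\widetilde\A^{0,*}_X=\R_D/\J\R_D.
\]
A holomorphic map $f\colon(X_1,\Sigma_1)\to(X,\Sigma)$ is \emph{stratified} if it maps each stratum into a stratum. Suppose that $F\colon D_1\to D$ is a local extension of $f$ to ambient spaces. Then preimages of admissible sets under $F$ are admissible. So Proposition~\ref{pullback} gives a homomorphism $F^*\colon\A^{0,*}_{X,\Sigma}\to\A^{0,*}_{X_1,\Sigma_1}$ of stalks. For an arbitrary $f$ we get $F^*\colon\widetilde\A_X^{0,*}\to\widetilde\A_{X_1}^{0,*}$.

\begin{proposition}\label{intrinsic}
These homomorphisms do not depend on the extension $F$.
\end{proposition}

\begin{proof}
Any other extension has the form $F+h$, where the components of $h$ lie in the ideal $\J_1$ of $X_1$. On $D_1\times\C^N_s$, near $s=0$, put $G(z,s)=F(z)+s$ and $p(z,s)=z$. Let $\iota(z)=(z,0)$ and $\iota'(z)=(z,h(z))$. We regard $X_1$ as a subspace of $\{s=0\}$. Then $G$ extends $f$, while $p$, $\iota$, and $\iota'$ extend the identity of $X_1$.

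Let $\phi\in\R_D(\Sigma)$. The form $\psi=G^*\phi-p^*F^*\phi$ lies in $\R_{D_1\times\C^N}(\Sigma_1)$, and $\iota^*\psi=0$. Let $\mu\in\PP_*(\Ok/(s))$. Then $\mu$ is annihilated by all $s_k$, $\bar s_k$, and $d\bar s_k$, so $\mu=\iota_*p_*\mu$. By \eqref{proj}, $\psi\wedge\mu=0$.

By Lemma~\ref{chains}~(b), $\psi$ lies in $\R(\Sigma')$ for an extension $\Sigma'$ of $\Sigma_1$ that has $\{s=0\}$ as a member. Each stratum of $\Sigma'$ is then contained in $\{s=0\}$ or disjoint from it, so $\Sigma'$ suits $\Ok/(s)$. Proposition~\ref{faithful} gives $\psi=\sum s_k\psi_k$ with $\psi_k\in\R(\Sigma')$. Applying $\iota'^*$, we get
\[
(F+h)^*\phi-F^*\phi=\sum h_k\,\iota'^*\psi_k\in\J_1\R_{D_1}(\Sigma_1).
\]
For $\widetilde\A$ the proof is the same, with Lemma~\ref{chains}~(c) in addition.
\end{proof}

We write $f^*$ for these homomorphisms. They are functorial. Taking $f$ to be the identity, we see that $\A^{0,*}_{X,\Sigma}$ and $\widetilde\A_X^{0,*}$ are independent of the embedding, and that the local definitions glue to sheaves on $X$.

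Let $\mu\in\PP_*(\Ok_{X_1})$ have small compact support. Then $F_*\mu\in\PP_*(\Ok_X)$. Its action on a test form $\xi$ is $\int F^*\xi\wedge\mu$, which is independent of $F$ by Proposition~\ref{intrinsic}. It follows in the same way that $\PP_*(\Ok_X)$ is intrinsic, and hence so is $\PP_*(\F)=\Hom_{\Ok_X}(\F,\PP_*(\Ok_X))$. The operators $\one_V$, the integral over $X$, and, by \eqref{proj}, the product \eqref{product} are intrinsic as well.

Cutoff functions from local embeddings give partitions of unity in our algebras. Indeed, if the $\chi_i$ have locally finite supports and are $1$ on the sets of an open cover, we can use $\chi_i\prod_{j<i}(1-\chi_j)$. So all modules over these algebras are fine, and $f_*$ is defined globally for currents with compact support.

\begin{definition}\label{Adef}
The \emph{canonical stratification} of $X$ is given by $S_0=Z$ and $S_1=Z_{sing}$, and for $j\ge1$ by letting $S_{j+1}$ be the set of points of $S_j$ at which $S_j$ is singular or $\bigoplus_p\Omega_X^p$ is not normally flat along $S_j$. We let $\A_X^{0,*}=\A^{0,*}_{X,\Sigma}$ for this stratification $\Sigma$.
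\end{definition}

Thus $\A_X^{0,*}$ can be pulled back under stratified maps, for instance under any holomorphic map to $X$ if $X_{red}$ is smooth.

\begin{proof}[Proof of Theorem A]
By Theorem~\ref{resolution}, $\R_D(\Sigma)$ is a bounded flat resolution of $\Ok_D$. It therefore remains a resolution after tensoring with any $\Ok_D$-module. This proves (ii) and the flatness in (i).

Let $\Sigma'$ be an extension of $\Sigma$, and let $F_Z$ be the sum of the $\N_A$ over the members $A\supset Z$ of $\Sigma'$. By Lemma~\ref{basic}~(c), $F_Z\subset\J\R_D(\Sigma')$. By \eqref{graded}, $\R_D(\Sigma')/F_Z$ vanishes in degrees larger than $\dim Z$. At a point of $Z_{reg}$ this quotient is $\E_D^{0,*}/(\bar\J_Z,d\bar\J_Z)$, by Lemma~\ref{null}. In view of Lemma~\ref{chains}~(b), this proves (i) and (iii).

By Lemma~\ref{basic}~(a), $\Omega_D^*\otimes\R_D(\Sigma)$ is a bigraded algebra with differentials $\partial$ and $\db$. The operator $\partial$ commutes with pullbacks, since it does so on each $\Omega_D^*\otimes\N_S$. The kernels of the maps from $\Omega_D^*$ onto the K\"ahler forms and onto $\Omega_X^*$ are ideals closed under $d$. So the structure descends to the quotients, which proves (iv).

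For (v), let $X$ have pure dimension $n<N$ and put $\F=\Omega_X^p$. By their definitions in \cite{ALLS}, $\W_X^{n-p,*}=\W(\F)$ and $\W_X^{n,*}=\W(\Ok_X)$. The product \eqref{product} commutes with all $\one_V$, so it gives a map $\A_X^{p,*}\to\V_X^{p,*}$. This map is compatible with $\db$ by the Leibniz rule. We show that it is injective.

Every extension of $\Sigma$ suits $\F$: condition (b) holds for the member $Z$, and (a) for all the others. Suppose that $\phi$ annihilates $\omega_X^{n-p}$. Near a point of $Z_{reg}$ all nonzero test currents are sections of $\omega_X^{n-p}$. So $\phi=0$ on $Z_{reg}$ by Proposition~\ref{faithful}. For $\mu\in\W(\F)$ we then get
\[
\phi\wedge\mu=\one_{Z_{sing}}(\phi\wedge\mu)=\phi\wedge\one_{Z_{sing}}\mu=0,
\]
and in the same way $\db\phi\wedge\mu=0$. By the Leibniz rule and Proposition~\ref{koppelman}, $\phi$ annihilates all of $\PP_*(\F)$. Proposition~\ref{faithful} now gives $\phi=0$ everywhere.

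The image of $\E_D^{p,*}$ in $\A_X^{p,*}\subset\V_X^{p,*}$ is $\E_X^{p,*}$ by definition. By (iii) it is all of $\A_X^{p,*}$ on $Z_{reg}$.
\end{proof}

\begin{proof}[Proof of Theorem C (i)]
The pullbacks were constructed above, and the projection formula follows from \eqref{proj}. By Lemma~\ref{chains}~(c), each stalk of $\widetilde\A_X^{0,*}$ is the direct limit of the stalks of $\A^{0,*}_{X,\Sigma}$ over all local stratifications $\Sigma$, and we may restrict to those that suit a given sheaf. The proofs of Theorem A (i), (ii), and (iv) apply to any $\Sigma$.

Outside a nowhere dense analytic set $V\subset Z$, a given $\Sigma$ is locally the trivial stratification of a manifold, so the sections of $\A^{0,*}_{X,\Sigma}$ are smooth there. The proof of the inclusions in (v) goes through with $V$ in place of $Z_{sing}$. Finally, the proof of Theorem B below applies without change to $\widetilde\A_X$.
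\end{proof}

\section{Serre duality}\label{serre}

Call an open set $U\subset X$ \emph{small} if it is a closed subspace of a Stein open set $D\subset\C^N$ on which $\F$ has a finite free resolution $E_\bullet$. Every Stein open subset of a small set is small, by Siu's theorem on Stein neighborhoods \cite{Siu}. In particular, finite intersections of small sets are small. By (P6) the sequence
\begin{equation}\label{inj}
0\to\PP_*(\F)\to\PP_*(E_0)\to\PP_*(E_1)\to\cdots\to0
\end{equation}
is exact. We write $V'$ for the topological dual of a space $V$, and $V^\vee$ for its algebraic dual.

\begin{lemma}\label{local}
If $U$ is small, then $\Gamma_c(U,\PP_*(\F))$ has homology only in degree $0$, and integration identifies this homology with $\F(U)'$.
\end{lemma}

\begin{proof}
For free sheaves on $D$ this is Serre's theorem \cite{Se}, since by (P6) pseudomeromorphic currents compute $H_c^*(D,\Omega_D^N)$. The sheaves in \eqref{inj} are fine, so the sequence remains exact after applying $\Gamma_c$. By Cartan's Theorem B, $E_\bullet(D)\to\F(U)\to0$ is an exact sequence of Fr\'echet spaces, so its dual is exact as well. The lemma follows by comparing the two sequences.
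\end{proof}

\begin{proof}[Proof of Theorem B]
By \eqref{inj} and (P6), $\PP_*(\F)$ is quasi-isomorphic to $\Hom(E_\bullet,\Omega_D^N)$ shifted by $N$. This gives (i). Part (ii) follows from Proposition~\ref{action} and Section~\ref{sheaves}.

For (iii) we use the \v{C}ech method of \cite{RR,RSW}. Take a countable locally finite cover $\{U_i\}$ by small sets. Let $C^\bullet$ denote its \v{C}ech complexes, and let
\[
C_k(\PP)=\bigoplus_{|I|=k+1}\Gamma_c(U_I,\PP_*(\F)),
\]
with the differential given by extension by zero. Write $\A$ for $\A^{0,*}(\F)$ and $\PP$ for $\PP_*(\F)$. Consider the diagram
\[
\begin{array}{ccccc}
\Gamma_c(X,\PP)&\longleftarrow&\Tot C_\bullet(\PP)&\longrightarrow&C^\bullet(\F)'\\
\downarrow&&\downarrow&&\downarrow\\
\Gamma(X,\A)^\vee&\longleftarrow&(\Tot C^\bullet(\A))^\vee&\longrightarrow&C^\bullet(\F)^\vee.
\end{array}
\]
The first two vertical maps and the upper right map are given by integration of products, and the last vertical map is the inclusion. With the usual signs they are chain maps, by (ii) and Stokes' theorem, and the diagram commutes.

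All horizontal maps are quasi-isomorphisms. For the upper left one this follows from a partition of unity, and for the upper right one from Lemma~\ref{local}. For the lower ones it follows from Theorem A (ii) and Cartan's Theorem B. Hence the map in (iii) is identified with the natural map
\[
H_q(C^\bullet(\F)')\to H^q(C^\bullet(\F))^\vee.
\]
The Fr\'echet complex $C^\bullet(\F)$ defines the topology of $H^q(X,\F)$. By the Hahn--Banach theorem, the image of the map consists precisely of the continuous functionals. Its kernel is $(\ker d^q)^\perp/\operatorname{Im}(d^q)^t$, where $d^q$ is the \v{C}ech differential. By the closed range theorem for Fr\'echet spaces, the kernel vanishes if and only if $d^q$ has closed range, that is, if and only if $H^{q+1}(X,\F)$ is Hausdorff. For compact $X$ this holds by the Cartan--Serre finiteness theorem.

For (iv), $\B_X^{n-p,*}$ is a subcomplex of $\PP_*(\Omega_X^p)$. By Proposition~\ref{action} it is a module over $\A_X^{0,*}$, so it is fine, and its products with $\A_X^{p,*}$ lie in $\W_X^{n,*}$.

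By Proposition~\ref{koppelman}, any germ $\mu$ of $\PP_*(\Omega_X^p)$ can be written $\mu=a+\db b$ with $a,b\in\W_X^{n-p,*}$. If $\db\mu\in\B_X^{n-p,*}$, then $a\in\B_X^{n-p,*}$. Hence the quotient $\PP_*(\Omega_X^p)/\B_X^{n-p,*}$ is acyclic. The inclusion is thus a quasi-isomorphism of bounded complexes of fine sheaves, so (i) and (iii) carry over. The last statement follows from (i), since $\Omega_X^p$ is Cohen--Macaulay if and only if $\Ext^k_{\Ok_D}(\Omega_X^p,\Omega_D^N)=0$ for $k>N-n$.
\end{proof}

\begin{remark}
The dual sheaves in \cite{ALLS} have an additional property. On the dense open set $X_{p\text{-reg}}\subset Z_{reg}$ of that paper, their sections are sums of smooth forms times sections of $\omega_X^{n-p}$. We can impose this too. The currents in $\B_X^{n-p,*}$ with this property form a subcomplex $\B'$, which is a module over $\A_X^{0,*}$ by Theorem A (iii).

Suppose that $\mu\in\B_X^{n-p,*}$ and $\db\mu\in\B'$ near $x$, and let $\chi$ be a cutoff function equal to $1$ near $x$. By \cite[Proposition 3.16 and Theorem 5.4 (ii)]{ALLS} and their proofs, $P(\chi\mu)$ and $K\db(\chi\mu)$ have the stated form on $X_{p\text{-reg}}$ near $x$. By \eqref{KP}, therefore, $\mu\in\db\B_X^{n-p,*}+\B'$. So $\B'\subset\B_X^{n-p,*}$ is a quasi-isomorphism, and Theorem B (iv) holds for $\B'$ as well.
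\end{remark}

\section{An example}\label{example}

\begin{proof}[Proof of Theorem C (ii)]
Let
\[
X=\{(x^4-z^4)(x^4-z^8)(y^4-z^4)(y^4-z^8)=0\}\subset\C^3.
\]
It is the union of the sixteen smooth surfaces
\[
P_{i,\lambda}=\{y=\lambda z^i\},\qquad Q_{j,\nu}=\{x=\nu z^j\},\qquad i,j\in\{1,2\},\quad\lambda^4=\nu^4=1.
\]
The smooth form $\phi=\bar y\,d\bar x\wedge d\bar z$ is $\db$-closed on $X$ for degree reasons. Suppose that $\phi=\db u$ near the origin for some $u\in\mathscr{C}_X^1$.

By assumption, the pullback of $u$ to each of the surfaces is smooth. On $P_{i,\lambda}$ we have $\phi=\db(\overline{\lambda xz^i}\,d\bar z)$, and on $Q_{j,\nu}$ we have $\phi=0$. By the Dolbeault--Grothendieck lemma there are smooth functions $v_{i,\lambda}(x,z)$ and $v'_{j,\nu}(y,z)$ such that
\[
u|_{P_{i,\lambda}}=\overline{\lambda xz^i}\,d\bar z-\db v_{i,\lambda},\qquad u|_{Q_{j,\nu}}=\db v'_{j,\nu}.
\]
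By functoriality, these two forms have the same pullback to the curve $z\mapsto(\nu z^j,\lambda z^i,z)$.

Let $G_{i,\lambda}$ and $G'_{j,\nu}$ be the conjugates of the purely antiholomorphic parts of the Taylor series of $v_{i,\lambda}$ and $v'_{j,\nu}$ at the origin. We obtain, up to an additive constant,
\begin{equation}\label{web}
G_{i,\lambda}(\nu z^j,z)+G'_{j,\nu}(\lambda z^i,z)=\frac{\lambda\nu}{i+j+1}\,z^{i+j+1}.
\end{equation}
Take the coefficient of $z^{i+j+1}$ in \eqref{web}, multiply by $(\lambda\nu)^{-1}$, and average over $\lambda$ and $\nu$.

A monomial $x^kz^l$ in $G_{i,\lambda}$ can contribute only if $jk+l=i+j+1$, which forces $k\le4$. The average over $\nu$ then vanishes unless $k=1$, and in that case $l=i+1$. So the contribution of the first term in \eqref{web} is a number $A_i$ that does not depend on $j$. In the same way, the second term contributes a number $B_j$ that does not depend on $i$. Hence
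\[
A_i+B_j=\frac1{i+j+1},\qquad i,j\in\{1,2\}.
\]
This gives $\frac13+\frac15=\frac14+\frac14$, a contradiction.
\end{proof}

In particular, neither the sheaves $\A_X^{0,*}$ of Theorem A nor those of \cite{AS,AL,ALLS} admit functorial pullbacks, extending those of smooth forms, under all holomorphic maps.

\end{document}
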